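\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\bdy}{\partial}
\newcommand{\xic}{\xi_{\mathrm{crit}}}
\newcommand{\around}{\text{around }}
\newcommand{\across}{\text{across }}
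\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\title{Conformal removability and conformal covariance for the Liouville quantum gravity metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D_h$ be the Liouville quantum gravity (LQG) metric with matter central charge $\mathbf c_{\mathrm M}<25$. We prove that a.s.\ the interior of every filled $D_h$-metric ball is a H\"older domain, with a deterministic exponent, so that its boundary is conformally removable. The \emph{whole} boundary of a $D_h$-metric ball is conformally removable if and only if $\mathbf c_{\mathrm M}\le 1$. For $\mathbf c_{\mathrm M}\in(1,25)$, the ball is a Sierpi\'nski carpet for all but countably many radii. We also prove that the critical and supercritical LQG metrics are covariant under general conformal maps, as predicted by Ding--Gwynne and Pfeffer. The proofs build on a geometric decay argument for concentric annuli due to Ding--Gwynne and Pfeffer, which we extend to chains of squares whose positions and sizes depend arbitrarily on the field.
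\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $h$ be a whole-plane Gaussian free field (GFF) and let $\xi>0$. The \emph{Liouville quantum gravity (LQG) metric} $D_h$ is obtained, formally, by weighting Euclidean length by $e^{\xi h}$. To define it, one replaces $h$ by a mollification, normalizes the resulting metric, and takes a limit. The normalization involves an exponent $Q=Q(\xi)>0$, which is related to the matter central charge by $\mathbf c_{\mathrm M}=25-6Q^2$. There is a unique $\xic$ with $Q(\xic)=2$, and the cases $\xi<\xic$, $\xi=\xic$ and $\xi>\xic$ are called \emph{subcritical}, \emph{critical} and \emph{supercritical}. They correspond to $\mathbf c_{\mathrm M}<1$, $\mathbf c_{\mathrm M}=1$ and $\mathbf c_{\mathrm M}\in(1,25)$.

The metric was constructed in \cite{dddf,gm-uniqueness} for $\xi<\xic$ and in \cite{dg-tight,pfeffer,dg-uniqueness} for $\xi\ge\xic$. It induces the Euclidean topology when $\xi\le\xic$ (see \cite{dg-critical} for the critical case). When $\xi>\xic$, there is a dense set of \emph{singular points}, which are at infinite distance from all other points.

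An LQG surface also carries a conformal structure. This paper answers two questions about how the metric interacts with that structure.
\begin{enumerate}
\item Are the boundaries of LQG metric balls conformally removable? This is the property which guarantees that a surface cut along such a boundary can be conformally welded back together in only one way.
\item For $\xi\ge\xic$, is the metric independent of the conformal coordinates in which it is computed? This is needed in order to regard it as a metric on the LQG surface itself.
\end{enumerate}

Our starting point is an idea which Ding and Gwynne \cite[Section 3.2]{dg-confluence} used to show that filled metric balls are bounded by Jordan curves, and which appears for geodesics in \cite[Section 2.4]{pfeffer}. Around every point, a positive fraction of the dyadic annuli can be circled at a cost comparable to the cost of crossing them. If a geodesic or the boundary of a filled ball reaches the point, none of these circuits can act as a shortcut, and this forces their lengths to decay geometrically. For the second question we use this estimate directly. For the first, concentric annuli are not enough, and we prove that the same decay takes place along every chain of squares which follows a geodesic toward the boundary of a ball.

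\subsection{Conformal removability of metric ball boundaries}

Topological terms always refer to the Euclidean topology. Let $\wh\C=\C\cup\{\infty\}$. For $x\in\C$ and $s>0$, set
\[
\cB_s(x):=\{z\in\C: D_h(x,z)\le s\}.
\]
For $y\in\wh\C\setminus\cB_s(x)$, the \emph{filled ball} $\cB_s^{y,\bullet}(x)$ is obtained from $\C$ by deleting the connected component of $\wh\C\setminus\cB_s(x)$ which contains $y$. A compact set $K\subset\C$ is \emph{conformally removable} if every homeomorphism of $\wh\C$ which is conformal on $\wh\C\setminus K$ is a M\"obius transformation.

\begin{thm}\label{thm-removable}
Let $\xi>0$. Almost surely, the following hold for every non-singular $x\in\C$ and every $s>0$.
\begin{enumerate}[(a)]
\item For every $y\in\wh\C\setminus\cB_s(x)$, the set $\bdy\cB_s^{y,\bullet}(x)$ is conformally removable.
\item The set $\bdy\cB_s(x)$ is conformally removable if and only if $\xi\le\xic$.
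\end{enumerate}
\end{thm}

For SLE curves, removability is what makes the weldings of \cite{shef-zipper} unique; see \cite{rohde-schramm,jones-smirnov} for $\kappa<4$ and \cite{kms} for $\kappa=4$. Two earlier results are closest to Theorem~\ref{thm-removable}. Miller and Qian \cite{mq} proved the removability of subcritical LQG \emph{geodesics}. Like us, they use a criterion of Jones and Smirnov \cite{jones-smirnov}. For $\mathbf c_{\mathrm M}=0$, filled balls are described by a quantum Loewner evolution \cite{lqg-tbm1}, and Miller and Sheffield \cite{qle} proved H\"older regularity for the \emph{exterior} of such a process at a typical time. That argument relies on an exact description of the field outside the ball, which is not available for other values of $\xi$.

Theorem~\ref{thm-removable} follows from three results on the shape of metric balls. By \cite[Theorem 1.4]{dg-confluence}, $\bdy\cB_s^{y,\bullet}(x)$ is a Jordan curve. Let $\Omega_s^y(x)$ be the component of $\wh\C\setminus\bdy\cB_s^{y,\bullet}(x)$ which contains $x$.

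\begin{thm}\label{thm-holder}
For each $\xi>0$ there is a deterministic $\alpha>0$ with the following property. Almost surely, for every non-singular $x$, every $s>0$ and every $y\in\wh\C\setminus\cB_s(x)$, each conformal map from the unit disk $\D$ onto $\Omega_s^y(x)$ is $\alpha$-H\"older continuous with respect to the spherical metric.
\end{thm}

Ordinary metric balls are typically not simply connected, so for them we use the standard extension of the H\"older condition to general domains. For a domain $\Omega\subsetneq\C$, the \emph{quasihyperbolic distance} is
\[
k_\Omega(z,w):=\inf_P\int_P\frac{|du|}{\dist(u,\bdy\Omega)},
\]
where $P$ ranges over piecewise smooth paths from $z$ to $w$ in $\Omega$.

\begin{thm}\label{thm-qh}
For each $\xi\le\xic$ there is a deterministic $A>0$ with the following property. Almost surely, for every $x\in\C$ and $s>0$, the open ball $\Omega=\{z:D_h(x,z)<s\}$ satisfies
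\begin{equation}\label{eqn-qh}
\sup_{z\in\Omega}\Big(k_\Omega(x,z)-A\log\frac1{\dist(z,\bdy\Omega)}\Big)<\infty .
\end{equation}
\end{thm}

Note that Theorem~\ref{thm-qh} includes the critical case, where $D_h$ is not H\"older continuous with respect to the Euclidean metric \cite{dg-critical}. In the supercritical case, a metric ball has empty interior and so equals its own boundary. Its non-removability could be deduced from the fact that it has positive area, but there is also a purely topological obstruction.

\begin{thm}\label{thm-carpet}
Let $\xi>\xic$. Almost surely, for every non-singular $x$, the ball $\cB_s(x)$ is homeomorphic to the Sierpi\'nski carpet for all but countably many $s>0$.
\end{thm}

We do not determine whether the exterior of a filled ball is a H\"older domain for general $\xi$.

\subsection{Conformal covariance}

If $\phi:U\to\phi(U)$ is a conformal map between open subsets of $\C$ and $g$ is a distribution on $U$, we write
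\begin{equation}\label{eqn-coord}
g^\phi:=g\circ\phi^{-1}+Q\log|(\phi^{-1})'| .
\end{equation}
By definition, $(U,g)$ and $(\phi(U),g^\phi)$ describe the same LQG surface. We write $D_g(\cdot,\cdot;U)$ for the distance computed using only paths in $U$; see Section~\ref{sec-metric}.

\begin{thm}\label{thm-coord}
Let $\xi>0$ and let $\phi:U\to\phi(U)$ be a deterministic conformal map. Almost surely,
\[
D_{h^\phi}\big(\phi(u),\phi(v);\phi(U)\big)=D_h(u,v;U),\qquad\forall u,v\in U .
\]
\end{thm}

For $\xi<\xic$ this is a theorem of Gwynne and Miller \cite{gm-coord}, which Devlin \cite{devlin} extended to all conformal maps simultaneously. For $\xi\ge\xic$, Ding and Gwynne proved it for affine maps and left the general case open \cite[Proposition 1.9 and the subsequent discussion]{dg-uniqueness}; see also \cite[Section 1.1]{pfeffer}. The preprint \cite{critical-sphere} equips the critical LQG sphere with a metric, and so may overlap with the case $\xi=\xic$. We know of no earlier proof for $\xi>\xic$.

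We follow the overall scheme of \cite{gm-coord}, in which a Lipschitz bound between the two metrics is first established and then improved. The continuity of the metric, which is used there and fails for $\xi>\xic$, is replaced by the geometric decay estimate.

\subsection{Outline}

Section~\ref{sec-prelim} lists the results we use and proves a local form of the decay estimate for concentric annuli. Section~\ref{sec-chains} contains the main new probabilistic input, a Peierls bound for arbitrary finite collections of dyadic squares, which may be nested. In Section~\ref{sec-balls} we combine this bound with the decay argument to prove Theorems~\ref{thm-holder} and~\ref{thm-qh}, and then prove Theorems~\ref{thm-carpet} and~\ref{thm-removable}. Section~\ref{sec-coord}, which relies only on Section~\ref{sec-prelim}, proves Theorem~\ref{thm-coord}.

\section{Preliminaries}\label{sec-prelim}

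\subsection{Notational conventions}

The symbols $\dist$ and $\diam$ refer to the Euclidean metric. We let $B_r(z)$ be the open Euclidean disk and $\A_{r_1,r_2}(z):=B_{r_2}(z)\setminus\ol{B_{r_1}(z)}$, and we drop $z$ when $z=0$. A \emph{loop around} an annulus $A$ is a closed path in $A$ which separates its two boundary circles. The infimum of the $D_h$-lengths of such loops is $D_h(\around A)$, and the $D_h$-distance between the two circles is $D_h(\across A)$. Geodesics are parametrized by $D_h$-length. Dyadic squares are closed and may have any side length in $2^{\Z}$. A square $S$ has side length $|S|$ and center $v_S$.

\subsection{The LQG metric}\label{sec-metric}

By \cite[Definition 1.7, Theorem 1.8 and Proposition 1.9]{dg-uniqueness}, $D_h$ is a lower semicontinuous metric on $\C$, with values in $[0,\infty]$, which has the following properties.
\begin{enumerate}[I.]
\item \textbf{Length space.} $D_h(z,w)$ is the infimum of the $D_h$-lengths $\len(P;D_h)$ of paths from $z$ to $w$.
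\item \textbf{Locality.} For deterministic open $U$, the corresponding infimum $D_h(\cdot,\cdot;U)$ over paths in $U$ is a.s.\ determined by $h|_U$.
\item \textbf{Weyl scaling.} Adding a continuous function $f$ to $h$ multiplies the length element by $e^{\xi f}$.
\item \textbf{Affine covariance.} Theorem~\ref{thm-coord} holds for $\phi(z)=az+b$ with $a\in\C\setminus\{0\}$ and $b\in\C$.
\item \textbf{Finiteness.} If $U$ is a deterministic domain and $K_1,K_2\subset U$ are deterministic disjoint connected compact sets which are not singletons, then a.s.\ $D_h(K_1,K_2;U)<\infty$.
\end{enumerate}

Metrics for other fields are defined by local absolute continuity. By II and III, for each disk $B$ we can write $D_h(\cdot,\cdot;B)=F_B(h|_B)$, where $F_B$ is measurable and $F_B(g+c)=e^{\xi c}F_B(g)$ for all constants $c$. Call a random distribution $g$ on $U$ \emph{admissible} if, for each disk $B$ with $\ol B\subset U$, the law of $g|_B$ is absolutely continuous with respect to that of $h|_B$, both viewed modulo additive constant. For such a $g$, the metrics $F_B(g|_B)$ for rational disks $B$ are a.s.\ consistent. They therefore assign a length to each path in $U$, and $D_g(\cdot,\cdot;U)$ is the resulting length metric. Almost sure local statements about $D_h$, such as IV, carry over to admissible fields.

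The field $h^\phi$ is admissible. Indeed, consider a disk $B'$ with $\ol B\subset B'$ and $\ol{B'}\subset\phi(U)$. By the Markov property and the conformal invariance of the GFF, each of $h^\phi|_{B'}$ and $h|_{B'}$ is, modulo additive constant, a zero-boundary GFF on $B'$ plus an independent harmonic function. By the Cameron--Martin theorem, the laws of their restrictions to $B$ are equivalent.

\subsection{Results from prior work}

Throughout the paper we fix $\chi\in(0,(\xi(Q+2))^{-1})$. The first lemma collects \cite[Propositions 1.10--1.12 and Lemma 3.12]{pfeffer}.

\begin{lem}\label{lem-basic}
Almost surely, any two non-singular points are joined by a geodesic, $D_h$-metric balls are Euclidean bounded, and for each compact $K\subset\C$ there is a random $C$ such that
\begin{equation}\label{eqn-holder}
|z-w|\le C\,D_h(z,w)^\chi,\qquad\forall z,w\in K.
\end{equation}
If $\xi>\xic$, the singular points are dense.
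\end{lem}

By \eqref{eqn-holder} and property V, the distances around and across a fixed annulus are a.s.\ positive and finite. The next lemma collects \cite[Theorem 1.4 and Lemmas 3.1, 3.3 and 3.4]{dg-confluence}.

\begin{lem}\label{lem-jordan}
Almost surely, for every non-singular $x$, every $s>0$ and every $y\in\wh\C\setminus\cB_s(x)$, the ball $\cB_s(x)$ is closed, $\bdy\cB_s^{y,\bullet}(x)$ is a Jordan curve which separates $x$ from $y$, and $D_h(x,w)=s$ for every $w$ on this curve.
\end{lem}

We will use the following consequence of \cite[Lemma 3.1]{local-metrics}.

\begin{lem}\label{lem-annuli}
For $0<\mu_1<\mu_2<1$ and $a>0$ there are $p\in(0,1)$ and $C>0$ with the following property. Suppose that $r_{j+1}\le\mu_1r_j$ and that $E_j$ is an event of probability at least $p$ which is determined by $h|_{\A_{\mu_1r_j,\mu_2r_j}(z)}$ modulo additive constant. Then with probability at least $1-Ce^{-am}$, at least $m/2$ of the events $E_1,\dots,E_m$ occur.
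\end{lem}

The last input from probability is an inequality of Chen, Dafnis and Paouris \cite[Theorem 1(i)]{cdp}.

\begin{lem}\label{lem-cdp}
Let $Y_1,\dots,Y_m$ be centered, jointly Gaussian random vectors and let $p\ge1$. Suppose that $\Var\sum_i\langle a_i,Y_i\rangle\le p\sum_i\Var\langle a_i,Y_i\rangle$ for all vectors $a_1,\dots,a_m$. Then for non-negative measurable $f_1,\dots,f_m$,
\[
\E\prod_if_i(Y_i)\le\prod_i\E[f_i(Y_i)^p]^{1/p}.
\]
\end{lem}

Finally, we need three deterministic results.

\begin{lem}\label{lem-criteria}
\begin{enumerate}[(a)]
\item If a bounded domain is the image of $\D$ under a H\"older continuous conformal map, then its boundary is conformally removable.
\item If a bounded domain $\Omega$ satisfies \eqref{eqn-qh} for some $x\in\Omega$ and $A>0$, then $\bdy\Omega$ is conformally removable.
\item Let $K\subset\C$ be a non-empty compact set with empty interior. Suppose that the components of $\wh\C\setminus K$ are Jordan domains with pairwise disjoint closures, and that for each $r>0$ only finitely many have diameter greater than $r$. Then $K$ is homeomorphic to the Sierpi\'nski carpet and is not conformally removable.
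\end{enumerate}
\end{lem}

Part (a) is due to Jones and Smirnov \cite{jones-smirnov}. They also show that $\bdy\Omega$ is removable whenever $k_\Omega(x,\cdot)\in L^2(\Omega)$. This gives (b), since \eqref{eqn-qh} implies that $k_\Omega(x,\cdot)$ is exponentially integrable \cite{smith-stegenga}. The two conclusions of (c) are theorems of Whyburn \cite{whyburn} and Ntalampekos \cite{ntalampekos}, respectively.

\subsection{Short loops around points of geodesics}

We now recall the geodesic case of \cite[Lemma 3.6 and Corollary 3.7]{dg-confluence}. We include a proof because we need to know that the underlying event is local, and because the argument is the model for Section~\ref{sec-decay}.

For $m\in\mathbb N$ put $\ep_m:=16^{-m}$. Let $G_m(z)$ be the event that at least $m/2$ of the annuli $A=\A_{4^j\ep_m,2\cdot4^j\ep_m}(z)$, $0\le j<m$, satisfy
\begin{equation}\label{eqn-good-annulus}
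D_h(\around A)\le\Lambda_0D_h(\across A).
\end{equation}
The probability of \eqref{eqn-good-annulus} is the same for all of these annuli and tends to $1$ as $\Lambda_0\to\infty$. By Lemma~\ref{lem-annuli}, we can fix $\Lambda_0$ so that $\PP[G_m(z)^c]=O(1000^{-m})$. A union bound over $O(256^m)$ points gives, for each bounded set $K$,
\begin{equation}\label{eqn-G}
\PP\big[G_m(z)\text{ occurs for all }z\in K\cap\tfrac14\ep_m\Z^2\big]\ge1-O(2^{-m}).
\end{equation}
Set $\eta_m:=\Lambda_0(1+1/\Lambda_0)^{1-m/2}$, which tends to zero as $m\to\infty$.

\begin{lem}\label{lem-short-loop}
Suppose that $G_m(z)$ occurs and write $\ep=\ep_m$. Let $P$ be a geodesic which enters $B_\ep(z)$ and has both endpoints outside $\ol{B_{\sqrt\ep}(z)}$. If $\ell$ is the time between its first and last visits to $\ol{B_{\sqrt\ep}(z)}$, then
\[
D_h\big(\around\A_{\ep,\sqrt\ep}(z)\big)\le\eta_m\ell .
\]
\end{lem}

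\begin{proof}
Let $A_1,\dots,A_N$ be the annuli which satisfy \eqref{eqn-good-annulus}, from the largest to the smallest. Let $\ell_j$ be the time between the first and last visits of $P$ to the outer boundary of $A_j$. For $j<N$, the geodesic hits each loop around $A_j$ both before and after all of its visits to $\ol{A_{j+1}}$. It also crosses $A_j$ on its way to $A_{j+1}$. Hence
\[
\ell_{j+1}\le D_h(\around A_j)\le\Lambda_0D_h(\across A_j)\le\Lambda_0(\ell_j-\ell_{j+1}).
\]
So $\ell_N\le(1+1/\Lambda_0)^{1-N}\ell$. Since $P$ crosses $A_N$, we have $D_h(\around A_N)\le\Lambda_0\ell_N$, and $N\ge m/2$.
\end{proof}

\section{Estimates for chains of dyadic squares}\label{sec-chains}

In Section~\ref{sec-balls} we will follow a geodesic using squares whose sizes are proportional to their distances from the boundary of a ball. For each square we need to control the metric in a region which reaches that boundary. These regions depend on $h$, and arbitrarily many of them can overlap, so a single atypical point of the field can affect many of them at once. We deal with this by allowing each region to contain one small exceptional spot. Section~\ref{sec-disks} treats disjoint disks, and Section~\ref{sec-peierls} reduces the general case to that one.

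\subsection{Near-independence across disjoint disks}\label{sec-disks}

It is important that the next lemma makes no assumption on the ratios of the radii.

\begin{lem}\label{lem-disks}
There is a universal constant $p_0\ge1$ with the following property. Suppose that the disks $B_{2r_i}(z_i)$, $1\le i\le m$, are disjoint and that $E_i$ is determined by $h|_{B_{r_i}(z_i)}$ modulo additive constant. Then
\[
\PP[E_1\cap\dots\cap E_m]\le\prod_i\PP[E_i]^{1/p_0}.
\]
\end{lem}

\begin{proof}
Write $\|f\|_\nabla^2=\frac1{2\pi}\int|\nabla f|^2$. For a test function $\nu$ with integral zero, $\Var(h,\nu)$ is the supremum of $(f,\nu)^2/\|f\|_\nabla^2$ over non-zero $f\in C_c^\infty(\C)$.

Given $f$, let $f_i=\zeta_i\cdot(f-c_i)$. Here $c_i$ is the average of $f$ over $B_{2r_i}(z_i)$, and $\zeta_i$ is a smooth cutoff supported in that disk, equal to $1$ on $B_{r_i}(z_i)$, with $0\le\zeta_i\le1$ and $|\nabla\zeta_i|\le2/r_i$. The Poincar\'e inequality and the disjointness of the disks give $\sum_i\|f_i\|_\nabla^2\le p_0\|f\|_\nabla^2$ for a universal $p_0\ge1$. If $\nu_i\in C_c^\infty(B_{r_i}(z_i))$ has integral zero, then
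\[
\Big(f,\sum_i\nu_i\Big)^2=\Big(\sum_i(f_i,\nu_i)\Big)^2\le p_0\|f\|_\nabla^2\sum_i\Var(h,\nu_i).
\]
Therefore $\Var\sum_i(h,\nu_i)\le p_0\sum_i\Var(h,\nu_i)$.

Each $E_i$ is determined by a countable family of such pairings $(h,\nu_i)$. Apply Lemma~\ref{lem-cdp} to the conditional probabilities of the $E_i$ given the first $N$ pairings in their respective families. Letting $N\to\infty$ and using martingale convergence gives the claim.
\end{proof}

\subsection{Most squares in a chain are good}\label{sec-peierls}

For a dyadic square $T$, put $A_T:=\A_{|T|,2|T|}(v_T)$ and $X_T:=D_h(\across A_T)$.

\begin{defn}\label{def-regular}
Let $\Lambda>1$. A dyadic square $T$ is \emph{regular} if the following hold.
\begin{enumerate}[(i)]
\item There is a loop $\pi_T$ around $A_T$ of $D_h$-length less than $\Lambda X_T$.
\item $X_{T'}\le\Lambda X_T$ for each square $T'$ of the same size which shares a side with $T$.
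\item (Required only if $\xi\le\xic$.) $D_h(u,v;B_{3|T|}(v_T))\le\Lambda X_T$ for all $u,v\in B_{2|T|}(v_T)$.
\end{enumerate}
\end{defn}

This event is determined by $h|_{B_{4|T|}(v_T)}$ modulo additive constant. By scale and translation invariance, the probability $q(\Lambda)$ that it fails does not depend on $T$. Moreover $q(\Lambda)\to0$ as $\Lambda\to\infty$. For condition (iii), this is because the internal metric on a disk is finite and continuous when $D_h$ induces the Euclidean topology.

Fix $R:=10^7$ and $M:=(2R+1)^2$. Let $\cN(S)$ be the $(2R+1)\times(2R+1)$ block of dyadic squares of side length $|S|$ centered at $S$.

\begin{defn}
A dyadic square $S$ is \emph{bad} if $\cN(S)$ contains two irregular squares whose centers are at distance at least $20|S|$ from each other. Otherwise $S$ is \emph{good}.
\end{defn}

The next lemma will play the role of \eqref{eqn-good-annulus}. We say that a set $E$ is \emph{large at $S$} if $E\subset B_{R|S|}(v_S)$, $\diam E\ge60|S|$, and, in the case $\xi>\xic$, $E$ is connected.

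\begin{lem}\label{lem-good}
Let $\Lambda':=(M+1)\Lambda^{M+1}$. If $S$ is good, and a path $P$ and a set $E$ are both large at $S$, then
\[
D_h(P,E)\le\Lambda'\len(P;D_h).
\]
\end{lem}

\begin{proof}
The irregular squares of $\cN(S)$ lie in a single $41\times41$ block, whose diameter is less than $60|S|$. Let $\cN'$ consist of the squares of $\cN(S)$ outside this block. They are all regular, and any two of them are joined by a sequence in $\cN'$ in which consecutive squares share a side.

The path $P$ meets some $T\in\cN'$ and hence crosses $A_T$. So $P$ meets $\pi_T$ and $\len(P;D_h)\ge X_T$. By (ii), $X_{T'}\le\Lambda^MX_T$ for every $T'\in\cN'$.

If $T',T''\in\cN'$ share a side, then $\pi_{T'}$ and $\pi_{T''}$ intersect. Indeed, $\pi_{T'}$ meets the line through the two centers both inside the inner circle of $A_{T''}$ and outside its outer circle. Thus the union of the loops $\pi_{T'}$, $T'\in\cN'$, has $D_h$-diameter at most $M\Lambda^{M+1}X_T$.

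The set $E$ also meets some $T'\in\cN'$. If $\xi>\xic$, then $E$ is connected and so meets $\pi_{T'}$. If $\xi\le\xic$, then $D_h(E,\pi_{T'})\le\Lambda X_{T'}\le\Lambda^{M+1}X_T$ by (iii). In both cases $D_h(P,E)\le\Lambda'X_T$.
\end{proof}

We now come to the main estimate of this section. The counting argument in its proof is in the spirit of Benjamini and Schramm's lemma on supported points \cite{bs}.

\begin{prop}\label{prop-peierls}
For each $\delta\in(0,1)$ there is a $\Lambda>1$ such that for every finite set $\cS$ of dyadic squares,
\[
\PP[\text{every $S\in\cS$ is bad}]\le\delta^{\#\cS}.
\]
\end{prop}

\begin{proof}
\noindent\textit{Step 1: arranging the squares in a forest.}
Let $S^*$ be the square with center $v_S$ and side length $4R|S|$. It contains $B_{8|S|}(v_T)$ for each $T\in\cN(S)$. Fix an integer $J$ with $2^J\ge16R$. Translate the whole dyadic grid by a uniformly random element of $[0,2^J\max_{S\in\cS}|S|)^2$. For each $S\in\cS$, it holds with probability at least $(3/4)^2>1/2$ that $S^*$ lies in the interior of a square $\wh S$ of the translated grid with side length $2^J|S|$. We fix a deterministic translation for which this holds for at least half of the squares in $\cS$, and discard the other squares.

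A given square $\wh S$ arises from at most $4^J$ squares $S$, and we keep just one of them. Among the remaining squares, we keep those for which $\log_2|S|$ lies in the most common residue class modulo $J+1$. This leaves a set $\cS'$ with
\[
\#\cS'\ge\frac{\#\cS}{2\cdot4^J(J+1)} .
\]
The squares $\wh S$, $S\in\cS'$, are distinct, and any two are nested or have disjoint interiors. So they form a forest under inclusion. By the choice of residue class, a child of $\wh S$ has side length at most $|S|/2$.

In a finite forest there are fewer children than vertices. Hence the set $\cS''$ of $S\in\cS'$ for which $\wh S$ has at most one child satisfies $\#\cS''\ge\#\cS'/2\ge c\,\#\cS$, with $c>0$ universal. For $S\in\cS''$, let $O_S$ be the interior of $\wh S$ with its child, if any, removed. The sets $O_S$ are deterministic and pairwise disjoint.
\medskip

\noindent\textit{Step 2: finding disjoint witnesses.}
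Suppose that $S\in\cS''$ is bad, and let $T,T'$ be irregular squares as in the definition. The disks $B_{8|S|}(v_T)$ and $B_{8|S|}(v_{T'})$ lie in the interior of $\wh S$ and are at distance at least $4|S|$ from each other. The child of $\wh S$ cannot meet both, so one of them is contained in $O_S$.

Thus, if every square of $\cS$ is bad, then for each $S\in\cS''$ there is an irregular $T\in\cN(S)$ with $B_{8|T|}(v_T)\subset O_S$. We sum over the at most $M^{\#\cS''}$ choices of these squares and apply Lemma~\ref{lem-disks} with radii $4|T|$. This bounds the probability in question by $(Mq(\Lambda)^{1/p_0})^{\#\cS''}$. It remains to take $\Lambda$ so large that $Mq(\Lambda)^{1/p_0}\le\delta^{1/c}$.
\end{proof}

A \emph{chain of length $n$} is a sequence of distinct dyadic squares $S_0,\dots,S_{n-1}$ such that
\[
10^{-6}\le|S_{i+1}|/|S_i|\le10^6\quad\text{and}\quad|v_{S_{i+1}}-v_{S_i}|\le10^6|S_i|,\qquad 0\le i\le n-2.
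\]

\begin{cor}\label{cor-chain}
There is a $\Lambda=\Lambda(\xi)$ for which the following holds a.s. For every dyadic square $S_0$ there is an $n_0<\infty$ such that every chain of length $n\ge n_0$ starting from $S_0$ contains at least $n/2$ good squares.
\end{cor}

\begin{proof}
There are at most $K^n$ chains of length $n$ starting from $S_0$, where $K$ is universal. Apply Proposition~\ref{prop-peierls} with $\delta=(4K)^{-2}$. The probability that one of these chains has at least $n/2$ bad squares is at most $K^n2^n\delta^{n/2}=2^{-n}$. Now use the Borel--Cantelli lemma for each of the countably many choices of $S_0$.
\end{proof}

\section{The conformal geometry of LQG metric balls}\label{sec-balls}

Fix $\Lambda$ as in Corollary~\ref{cor-chain} and set $\theta:=\Lambda'/(1+\Lambda')\in(0,1)$. We work on the probability-one event where the conclusions of that corollary and of Lemmas~\ref{lem-basic} and~\ref{lem-jordan} hold. The arguments below are deterministic on this event, which is why they apply to all balls at once. Section~\ref{sec-decay} proves the decay estimate, and the next two subsections apply it to filled and ordinary balls.

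\subsection{Geometric decay along a geodesic}\label{sec-decay}

Let $x$ be non-singular, let $s>0$, and let $\Omega\subsetneq\C$ be a domain such that
\begin{equation}\label{eqn-level}
x\in\Omega\quad\text{and}\quad D_h(x,w)=s,\quad\forall w\in\bdy\Omega .
\end{equation}
We abbreviate $k=k_\Omega$ and $d(z)=\dist(z,\bdy\Omega)$. Constants denoted by $C$ may depend on $h,x,s,\Omega$, but not on the geodesic under consideration. Integrating along a path gives the elementary bounds
\begin{equation}\label{eqn-k-lower}
k(u,v)\ge\max\left\{\Big|\log\frac{d(u)}{d(v)}\Big|,\ \log\Big(1+\frac{|u-v|}{d(u)}\Big),\ \Big|\log\frac{|u-w|}{|v-w|}\Big|\right\}
\end{equation}
for $u,v\in\Omega$ and $w\in\bdy\Omega$. Also, $k(u,v)\le1$ if $|u-v|\le d(u)/2$.

Let $P:[0,\tau]\to\C$ be a geodesic started from $x$, with $0<\tau<s$. It stays in $\Omega$ by \eqref{eqn-level}. Set $t_0=0$ and
\begin{equation}\label{eqn-times}
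t_{i+1}:=\max\{t\le\tau:k(P(t_i),P(t))\le7\}.
\end{equation}
Since $P$ is uniformly continuous with respect to $k$, there is a first index $n$ with $t_n=\tau$. Clearly
\begin{equation}\label{eqn-k-n}
k(x,P(\tau))\le7n .
\end{equation}
Write $p_i=P(t_i)$ and $d_i=d(p_i)$, and let $w_i\in\bdy\Omega$ be a nearest boundary point to $p_i$. Let $S_i$ be a dyadic square which contains $p_i$ and satisfies $d_i/400<|S_i|\le d_i/200$. We use the same square $S_0$ for all geodesics.

By \eqref{eqn-times}, $k(p_i,p_j)\ge7$ for $i<j\le n-1$, so $S_0,\dots,S_{n-1}$ are distinct. By \eqref{eqn-k-lower}, $e^{-7}\le d_{i+1}/d_i\le e^7$ and $|p_{i+1}-p_i|\le e^7d_i$. As $e^7<1100$, these squares form a chain.

Call an index $i\le n-1$ \emph{exposed} if $\bdy\Omega$ has a subset which is large at $S_i$. Let $N$ be the number of indices in $\{0,\dots,n-1\}$ which are not exposed.

\begin{lem}\label{lem-decay}
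If $n\ge2$, then $s-t_{n-2}\le C\theta^{n/2-N}$.
\end{lem}

\begin{proof}
Suppose that $i\le n-2$ is exposed and $S_i$ is good. Since $k(p_i,p_{i+1})\ge7$, the geodesic leaves $B_{d_i/2}(p_i)$ during $[t_i,t_{i+1}]$. Its segment $P_i$ from time $t_i$ until the first such exit is large at $S_i$. Points of $P_i$ are at distance at most $t_{i+1}$ from $x$, while points of $\bdy\Omega$ are at distance $s$. By Lemma~\ref{lem-good},
\[
s-t_{i+1}\le D_h(P_i,\bdy\Omega)\le\Lambda'(t_{i+1}-t_i).
\]
This rearranges to $s-t_{i+1}\le\theta(s-t_i)$.

If $n\ge n_0(S_0)$, Corollary~\ref{cor-chain} shows that this applies to at least $n/2-N-2$ indices $i\le n-3$. For the other indices we use $s-t_{i+1}\le s-t_i$. The case $n<n_0(S_0)$ is covered by increasing $C$.
\end{proof}

\subsection{Filled metric balls are H\"older domains}

The boundary of a filled ball is connected, so almost all indices are exposed. Lemma~\ref{lem-decay} only concerns points of $\cB_s(x)$. To reach the points in the filled-in holes, we use a harmonic measure estimate.

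\begin{proof}[Proof of Theorem~\ref{thm-holder}]
\noindent\textit{Step 1: geodesics approach the boundary exponentially fast.}
Let $\Omega=\Omega_s^y(x)\cap\C$, which satisfies \eqref{eqn-level} by Lemma~\ref{lem-jordan}. If $d_i<\frac12\diam\bdy\Omega$, then $\bdy\Omega$ contains an arc in $\ol{B_{d_i}(w_i)}$ from $w_i$ to $\bdy B_{d_i}(w_i)$, so $i$ is exposed. For the other indices, the distinct squares $S_i$ meet the bounded set $\cB_s(x)$ and have sizes bounded above and below. Hence $N\le C$, and Lemma~\ref{lem-decay} and \eqref{eqn-k-n} give
\[
s-\tau\le C\theta^{k(x,P(\tau))/14}.
\]
Now let $w\in\bdy\Omega$ and let $P:[0,s]\to\C$ be a geodesic from $x$ to $w$. We apply the last bound to $P|_{[0,\tau]}$ and use \eqref{eqn-holder}. With $b:=\frac\chi{14}\log\theta^{-1}$, we get
\begin{equation}\label{eqn-tail}
\max_{t\in[\tau,s]}|P(t)-w|\le Ce^{-b\,k(x,P(\tau))},\qquad\forall\tau\in(0,s).
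\end{equation}

\noindent\textit{Step 2: passing to the disk.}
It suffices to treat a conformal map $f:\D\to\Omega_s^y(x)$ with $f(0)=x$. By Carath\'eodory's theorem, $f$ extends to a homeomorphism of the closures. Put $F=f$ if $\Omega$ is bounded and $F=1/(f-y)$ otherwise. Then $F$ is bounded and univalent.

Fix $\zeta\in\bdy\D$ and $\rho\in(0,1/4)$, and let $P$ be a geodesic from $x$ to $f(\zeta)$. Choose $\tau$ with $|f^{-1}(P(\tau))-\zeta|=2\rho$. The hyperbolic distance from $x$ to $P(\tau)$ in $\Omega_s^y(x)$ is at least $\log\frac1{2\rho}$. By the Schwarz lemma, it is at most $2k(x,P(\tau))$. So \eqref{eqn-tail} gives
\begin{equation}\label{eqn-Gamma}
|F-F(\zeta)|\le C\rho^{b/2}\quad\text{on }\Gamma:=f^{-1}(P([\tau,s))) .
\end{equation}
In the unbounded case we have used that $y$ is at positive distance from $\ol\Omega$.
\medskip

\noindent\textit{Step 3: harmonic measure.}
Let $u=(1-\rho)\zeta$ and $W=\D\cap\A_{\rho/2,2\rho}(\zeta)$. The boundary of $W$ contains two arcs of $\bdy\D$, and $\Gamma$ contains a crossing of $W$ which separates them. Run two independent Brownian motions from $u$. With probability bounded below by a universal constant, they leave $W$ through these two arcs, one through each. In that case one of them hits $\Gamma$. So Brownian motion from $u$ hits $\Gamma$ before $\bdy\D$ with probability at least a universal $c>0$.

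The function $\log|F-F(\zeta)|$ is subharmonic and bounded above in $\D$. By \eqref{eqn-Gamma} and optional stopping,
\[
|F(u)-F(\zeta)|\le C\rho^\alpha,\qquad\alpha:=\min\{cb/2,1/2\}.
\]
Since $F(\zeta)\in\bdy F(\D)$, the Koebe quarter theorem gives $|F'(u)|\le C(1-|u|)^{\alpha-1}$. This holds for all $u$ with $3/4<|u|<1$, so $F$ is $\alpha$-H\"older continuous by the Hardy--Littlewood criterion \cite{pommerenke}. M\"obius transformations are Lipschitz in the spherical metric, so the theorem follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-qh}}

An ordinary ball can have a tiny hole which is far from the rest of its boundary, and near such a hole indices need not be exposed. The use of \emph{last} times in \eqref{eqn-times} ensures that the chain bypasses these holes, except near the endpoints of the geodesic. Put $L:=4e^7$.

\begin{lem}\label{lem-exposed}
Assume that $\xi\le\xic$. In the setting of Section~\ref{sec-decay}, if $i$ is not exposed, then $B_{Ld_i}(w_i)$ contains $x$ or $P(\tau)$.
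\end{lem}

\begin{proof}
By our choice of $R$, we have $B_{Ld_i}(w_i)\subset B_{R|S_i|}(v_{S_i})$. If $w\in\bdy\Omega$ and $d_i\le|w-w_i|<Ld_i$, then $\{w_i,w\}$ would be large at $S_i$. Hence there is no such $w$.

Suppose that neither $x$ nor $P(\tau)$ is in $B_{Ld_i}(w_i)$. Let $j$ be the largest index less than $i$ for which $\rho:=|p_j-w_i|>2d_i$. Then $|p_{j+1}-w_i|\le2d_i$, so $\rho\le2e^7d_i=Ld_i/2$ by \eqref{eqn-k-lower}. The circle $\bdy B_\rho(w_i)$ passes through $p_j$ and is at distance at least $\rho/2$ from $\bdy\Omega$. It therefore lies in $\Omega$, and each of its points is within $k$-distance $2\pi<7$ of $p_j$. But on its way from $p_i$ to $P(\tau)$, the geodesic hits this circle at a time strictly later than $t_i\ge t_{j+1}$. This contradicts the definition of $t_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-qh}]
Since $D_h$ is a geodesic metric which induces the Euclidean topology, $\Omega=\{D_h(x,\cdot)<s\}$ is a bounded domain with $\bdy\Omega=\{D_h(x,\cdot)=s\}$. Let $z\in\Omega\setminus\{x\}$, and apply the construction of Section~\ref{sec-decay} to a geodesic from $x$ to $z$. We may assume that $n\ge2$.

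By Lemma~\ref{lem-exposed}, the square $S_i$ of an unexposed index lies within a universal constant times $|S_i|$ of $x$ or of $z$. So the number of such squares of any given size is at most a universal constant. The same lemma shows that these indices satisfy $L^{-1}\min\{d(x),d(z)\}\le d_i\le\diam\Omega$. Hence, for a universal $C_1$,
\begin{equation}\label{eqn-N}
N\le C_1\log\frac1{d(z)}+C .
\end{equation}

Next, $|p_{n-1}-p_{n-2}|\ge d_{n-2}/2\ge e^{-14}d(z)/2$. By \eqref{eqn-holder} and Lemma~\ref{lem-decay},
\[
C^{-1}d(z)^{1/\chi}\le t_{n-1}-t_{n-2}\le s-t_{n-2}\le C\theta^{n/2-N}.
\]
Combining this with \eqref{eqn-N} and \eqref{eqn-k-n} gives \eqref{eqn-qh} with $A=14\big(C_1+(\chi\log\theta^{-1})^{-1}\big)$.
\end{proof}

\subsection{Supercritical metric balls are Sierpi\'nski carpets}

We now check the hypotheses of Lemma~\ref{lem-criteria}(c). By a \emph{hole} of $\cB_s(x)$ we mean a component of $\wh\C\setminus\cB_s(x)$.

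\begin{lem}\label{lem-holes}
Almost surely, for every non-singular $x$ and all $s,r>0$, only finitely many holes of $\cB_s(x)$ have diameter greater than $10r$.
\end{lem}

\begin{proof}
By the Borel--Cantelli lemma, we may assume that for each bounded $K$ the event in \eqref{eqn-G} occurs for all large $m$.

Suppose that there are infinitely many such holes. All but one of them lie in a fixed bounded set, and each contains a point at distance more than $5r$ from $x$. Let $a$ be an accumulation point of these points. Then $|a-x|\ge5r$, and infinitely many holes cross the annulus $A=\A_{r,4r}(a)$. Given $n\ge2$, choose simple arcs $\gamma_1,\dots,\gamma_n$ which cross $A$ and lie in distinct holes. They divide $A$ into $n$ sectors.

In the $j$th sector, some arc of $\bdy B_{5r/2}(a)$ joins the two sides of the sector. This arc contains a point $w_j$ on the boundary of a hole, and $D_h(x,w_j)=s$ by Lemma~\ref{lem-jordan}. Let $P_j$ be a geodesic from $x$ to $w_j$, and let $p_j$ be its last point at Euclidean distance $r$ from $w_j$. Since $P_j$ avoids the holes, $p_j$ lies in the $j$th sector, at distance at least $r/2$ from $\bdy A$. By \eqref{eqn-holder}, $D_h(x,p_j)\le s-c$ for some $c>0$ which does not depend on $j$ or $n$.

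Fix $m$ so large that $\ep=\ep_m$ satisfies $\sqrt\ep<r/10$, that $\eta_ms<c$, and that the event in \eqref{eqn-G} occurs with $K=A$. For large $n$, two of the points $p_j$ are within distance $\ep/2$ of each other. They lie in different sectors, so the segment between them meets some $\gamma_i$. Thus there is a $z\in A\cap\frac14\ep\Z^2$ such that $B_\ep(z)$ contains some $p_j$ and meets some $\gamma_i$.

Lemma~\ref{lem-short-loop}, applied to $P_j$, gives a loop around $\A_{\ep,\sqrt\ep}(z)$ of $D_h$-length less than $c$. This loop meets both $\gamma_i$ and the part of $P_j$ between $x$ and $p_j$. So $D_h(x,\gamma_i)<s$, which is impossible since $\gamma_i$ lies in a hole.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-carpet}]
The ball $\cB_s(x)$ is compact, and it has empty interior because singular points are dense. Its holes are Jordan domains by Lemma~\ref{lem-jordan}. In view of Lemmas~\ref{lem-holes} and~\ref{lem-criteria}(c), it remains to show that the closures of the holes are disjoint for all but countably many $s$.

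Suppose that distinct holes $V,V'$ of $\cB_s(x)$ have intersecting closures, and pick $q\in V\cap\mathbb Q^2$ and $q'\in V'\cap\mathbb Q^2$. By Lemma~\ref{lem-jordan}, the connected set $\ol V\cup\ol{V'}$ is disjoint from $\cB_t(x)$ for each $t<s$. So $q$ and $q'$ lie in a common hole of $\cB_t(x)$ if and only if $t<s$. Hence $s$ is determined by $x$ and the pair $(q,q')$, and there are only countably many such pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-removable}]
Part (a) follows from Theorem~\ref{thm-holder}, Lemma~\ref{lem-criteria}(a) and the M\"obius invariance of removability.

For (b), recall that compact subsets of removable sets are removable. If $\xi\le\xic$, then $\bdy\cB_s(x)$ is contained in $\{D_h(x,\cdot)=s\}$, which is removable by Theorem~\ref{thm-qh} and Lemma~\ref{lem-criteria}(b). If $\xi>\xic$, then $\bdy\cB_s(x)=\cB_s(x)$ contains a ball $\cB_t(x)$ to which Lemma~\ref{lem-criteria}(c) applies, so it is not removable.
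\end{proof}

\section{Conformal covariance}\label{sec-coord}

Fix $\xi>0$ and a conformal map $\phi$ on $U$. We define the $\wt D$-length of a path $P$ in $U$ to be the $D_{h^\phi}$-length of $\phi\circ P$, and we let $\wt D$ be the associated length metric on $U$. The main task is to prove the following one-sided bound.

\begin{prop}\label{prop-one-side}
Almost surely, every $D_h$-geodesic $P:[0,\tau]\to U$ satisfies $\wt D(P(0),P(\tau))\le\tau$.
\end{prop}

At small scales $\phi$ is nearly affine. In Section~\ref{sec-near-id} we deduce that any \emph{finite} list of distances is nearly the same for $D_h$ and $\wt D$ at such scales. In Section~\ref{sec-good-annuli} we use Lemma~\ref{lem-short-loop} to pass from a finite list to segments of arbitrary geodesics. Section~\ref{sec-coord-proof} concludes the proof.

\subsection{Conformal maps close to the identity}\label{sec-near-id}

In the next lemma we normalize $h$ to have average zero on $\bdy B_{20}$.

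\begin{lem}\label{lem-near-id}
Let $\psi_n$ be conformal maps on $B_{10}$ which converge uniformly to the identity. For each measurable function $F$ from distributions on $B_8$ to $[0,\infty]$, we have $F(h^{\psi_n}|_{B_8})\to F(h|_{B_8})$ in probability.
\end{lem}

\begin{proof}
For large $n$ we have $B_9\subset\psi_n(B_{10})$, and a.s.\ $g_n:=h^{\psi_n}\to h$ as distributions on $B_9$. Apply the Markov property on $B_{10}$, then conformal invariance, then the Markov property on $B_9$. This gives $g_n=\mathring g_n+\mathfrak g_n$ on $B_9$, where $\mathring g_n$ is a zero-boundary GFF on $B_9$ and $\mathfrak g_n$ is an independent harmonic function.

For a smooth radial mollifier $\rho$ with small support, $\mathfrak g_n=g_n*\rho-\mathring g_n*\rho$ on $\ol{B_{8.5}}$. The first term converges a.s.\ in $C^1$ and the second has a fixed law. So the $C^1$ norms of $\mathfrak g_n$ on $\ol{B_{8.5}}$ are tight.

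Let $\nu$ be the law of $\mathring g_n|_{B_8}$. By the Cameron--Martin theorem, for each $\eta>0$ there is an $\eta'>0$ such that each set of $\nu$-measure at most $\eta'$ has probability at most $\eta$ under the laws of all the $g_n|_{B_8}$, and likewise under the law of $h|_{B_8}$. We may assume that $F$ is bounded. It can then be approximated in $\nu$-measure by continuous functions of finitely many pairings with test functions. The lemma holds for such functions, and the uniform absolute continuity lets us pass to $F$.
\end{proof}

\subsection{Good annuli}\label{sec-good-annuli}

Fix $\delta\in(0,1/2)$. We first define an event at unit scale, assuming that $B_{10}\subset U$. It has parameters $\Lambda_1>1$ and $m\in\mathbb N$. We write $\ep=\ep_m$ and always require that
\begin{equation}\label{eqn-m}
2\sqrt\ep<1/10\quad\text{and}\quad\eta_m\Lambda_1<\delta/4 .
\end{equation}
Let $X:=D_h(\across\A_{2,3})$ and $\mathcal Z:=\A_{1.9,3.1}\cap\frac14\ep\Z^2$. Let $E(h,\phi)$ be the event that the following hold.
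\begin{enumerate}
\item\label{item-around} $D_h(\around\A_{4,5})<\Lambda_1X$ and $\wt D(\around\A_{4,5})<\Lambda_1X$.
\item\label{item-G} $G_m(z)$ occurs for each $z\in\mathcal Z$.
\item\label{item-loops} For each $z\in\mathcal Z$,
\[
\wt D\big(\around\A_{\ep/2,2\sqrt\ep}(z)\big)\le2D_h\big(\around\A_{\ep,\sqrt\ep}(z)\big).
\]
\item\label{item-pairs} For all $z,z'\in\mathcal Z$ with $|z-z'|\ge1/2$,
\[
\wt D\big(B_{\ep/2}(z),B_{\ep/2}(z');\A_{1,4}\big)\le(1+\delta)D_h\big(\ol{B_{\ep/4}(z)},\ol{B_{\ep/4}(z')};\A_{3/2,7/2}\big).
\]
\end{enumerate}
Adding a constant to $h$ multiplies both metrics by the same factor. So this event is determined by $h|_{\A_{1,5}}$ modulo additive constant.

\begin{lem}\label{lem-E-prob}
For each $p\in(0,1)$ there are $\Lambda_1$ and $m$ satisfying \eqref{eqn-m}, and $\kappa>0$, such that $\PP[E(h,\phi)]\ge p$ whenever $\sup_{w\in B_{10}}|\phi(w)-w|\le\kappa$.
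\end{lem}

\begin{proof}
Choose $\Lambda_1$ so that $D_h(\around\A_{4.1,4.9})<\Lambda_1X/2$ with probability at least $1-(1-p)/3$. By \eqref{eqn-G}, we can then choose $m$ so that \eqref{eqn-m} holds and condition~\ref{item-G} has probability at least $1-(1-p)/3$.

Consider $D_h(\around\A_{4.1,4.9})$ and the finitely many $D_h$-distances on the right sides of conditions~\ref{item-loops} and~\ref{item-pairs}. Each is a.s.\ positive and finite, and is a measurable function of $h|_{B_8}$. By Lemma~\ref{lem-near-id}, if $\kappa$ is small, then with probability at least $1-(1-p)/3$ none of them increases by more than a factor $1+\delta$ when $h$ is replaced by $h^\phi$.

Finally, if $\kappa$ is small compared to $\ep$, then $\phi^{-1}$ takes each path allowed in one of these $D_{h^\phi}$-distances to a path allowed in the corresponding $\wt D$-distance in condition~\ref{item-around}, \ref{item-loops} or~\ref{item-pairs}. So the three events together imply $E(h,\phi)$.
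\end{proof}

The next lemma says that on $E(h,\phi)$, the desired inequality nearly holds on a definite fraction of each geodesic crossing.

\begin{lem}\label{lem-segment}
Suppose that $E(h,\phi)$ occurs. Let $P$ be a $D_h$-geodesic with both endpoints outside $B_5$, and let $a<b$ be times with $|P(a)|<1$ and $|P(b)|=4$. Then there is an interval $[a',b']\subset[a,b]$ such that
\[
b'-a'\ge(b-a)/\Lambda_1\quad\text{and}\quad\wt D(P(a'),P(b'))\le(1+2\delta)(b'-a').
\]
\end{lem}

\begin{proof}
The geodesic hits each loop around $\A_{4,5}$ before its first visit to $\ol{B_4}$ and after its last visit. By condition~\ref{item-around}, the time between these two visits is at most $\Lambda_1X$. In particular $b-a\le\Lambda_1X$.

Choose $[u,v]\subset[a,b]$ such that $|P(u)|=2$, $|P(v)|=3$ and $P([u,v])\subset\ol{\A_{2,3}}$. Then $v-u\ge X$. Choose $z,z'\in\mathcal Z$ within distance $\ep/4$ of $P(u)$ and $P(v)$, respectively. By condition~\ref{item-G}, Lemma~\ref{lem-short-loop} and \eqref{eqn-m},
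\[
D_h\big(\around\A_{\ep,\sqrt\ep}(z)\big)\le\eta_m\Lambda_1X<\delta X/4,
\]
and the same holds for $z'$. By condition~\ref{item-loops}, there are loops $\pi$ around $\A_{\ep/2,2\sqrt\ep}(z)$ and $\pi'$ around $\A_{\ep/2,2\sqrt\ep}(z')$, each of $\wt D$-length at most $\delta X/2$.

The geodesic hits $\pi$ at some time $a'\in[a,u]$ and $\pi'$ at some time $b'\in[v,b]$. Every path from $B_{\ep/2}(z)$ to $B_{\ep/2}(z')$ also meets both loops. So condition~\ref{item-pairs} gives
\[
\wt D(P(a'),P(b'))\le(1+\delta)(v-u)+\delta X .
\]
Since $b'-a'\ge v-u\ge X\ge(b-a)/\Lambda_1$, both claims follow.
\end{proof}

We now return to a general $U$. For $B_{10r}(z)\subset U$, put
\[
\psi_{z,r}(w):=\frac{\phi(z+rw)-\phi(z)}{r\phi'(z)},\qquad E_r(z):=E\big(h(z+r\,\cdot)+Q\log r,\ \psi_{z,r}\big).
\]
The operation \eqref{eqn-coord} respects composition of maps. So by affine covariance, the two lengths used in $E_r(z)$ are the pullbacks of $D_h$-length and $\wt D$-length under $w\mapsto z+rw$. On $E_r(z)$, condition~\ref{item-around} and Lemma~\ref{lem-segment} therefore hold for $D_h$ and $\wt D$, with all radii multiplied by $r$ and the origin replaced by $z$.

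\begin{lem}\label{lem-cover}
We can choose $\Lambda_1$ and $m$ so that a.s., for each compact $K\subset U$ and all large enough $N$, every point of $K$ lies in a disk $B_r(z)$ such that $r\in[100^{-N},10^{-N}]$ and $E_r(z)$ occurs.
\end{lem}

\begin{proof}
Let $p$ be given by Lemma~\ref{lem-annuli} with $\mu_1=1/10$, $\mu_2=1/2$ and $e^a=10^5$, and choose $\Lambda_1,m$ by Lemma~\ref{lem-E-prob}. Let $K'\subset U$ be a compact neighborhood of $K$. As $r\to0$, the maps $\psi_{z,r}$ converge to the identity on $B_{10}$, uniformly over $z\in K'$. Also, $h(z+r\,\cdot)$ has the law of $h$ modulo additive constant. So $\PP[E_r(z)]\ge p$ for all $z\in K'$ and all small $r$.

By Lemma~\ref{lem-annuli}, the probability that none of the events $E_{10^{-j}}(z)$, $N\le j\le2N$, occurs is $O(10^{-5N})$. We conclude by a union bound over the $O(10^{4N})$ points of $K'\cap100^{-N}\Z^2$, the Borel--Cantelli lemma, and a compact exhaustion of $U$.
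\end{proof}

\subsection{Proof of Theorem~\ref{thm-coord}}\label{sec-coord-proof}

We need one compactness property. Consider a sequence of paths $[0,\ell]\to K$, with $K$ compact, each with $D_h$-speed at most one. By \eqref{eqn-holder} and the Arzel\`a--Ascoli theorem, a subsequence converges uniformly. By lower semicontinuity, the limit also has $D_h$-speed at most one. Both steps are local, so they also apply to admissible fields, and hence to $\wt D$ when $K\subset U$.

\begin{proof}[Proof of Proposition~\ref{prop-one-side}]
Fix $\delta$ and work on the event of Lemma~\ref{lem-cover}. Let $P:[0,\tau]\to U$ be a geodesic with $\tau>0$, and let $N$ be large. Set $t_0=0$. If $t_i<\tau$, choose a disk $B_{r_i}(z_i)\ni P(t_i)$ as in Lemma~\ref{lem-cover}. Let $t_{i+1}$ be the first time after $t_i$ at which $P$ hits $\bdy B_{4r_i}(z_i)$, or $\tau$ if there is no such time. Since $r_i\ge100^{-N}$, there is a first $n$ with $t_n=\tau$, and $n\ge2$ for large $N$.
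\medskip

\noindent\textit{Step 1: a Lipschitz bound.}
For $i\le n-2$, the geodesic crosses $\A_{2r_i,3r_i}(z_i)$ during $[t_i,t_{i+1}]$. By condition~\ref{item-around}, there is a loop $\pi_i$ around $\A_{4r_i,5r_i}(z_i)$ of $\wt D$-length at most $\Lambda_1(t_{i+1}-t_i)$. We may take it to be simple. The Jordan domain $O_i$ which it bounds contains $P([t_i,t_{i+1}])$, so $\bigcup_iO_i$ is connected.

Keep only the domains $O_i$ which are maximal under inclusion. This does not change the union. If two of the remaining domains intersect, then so do their boundaries. Hence the remaining loops contain a path of $\wt D$-length at most $\Lambda_1\tau$ whose endpoints are within distance $20\cdot10^{-N}$ of $P(0)$ and $P(\tau)$, respectively. These paths stay in a fixed compact subset of $U$. Letting $N\to\infty$ and using the compactness property gives
\begin{equation}\label{eqn-lip}
\wt D(P(0),P(\tau))\le\Lambda_1\tau .
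\end{equation}

\noindent\textit{Step 2: improving the constant.}
Let $C_*$ be the supremum of $\wt D(P(0),P(\tau))/\tau$ over all geodesics in $U$. It is finite by \eqref{eqn-lip}. Suppose that $C_*>1+2\delta$, and fix a geodesic $P$ as above.

Since $P$ is a homeomorphism onto its image, the following hold for large $N$. First, $t_{i+1}-t_i\le\tau/6$ for every $i$. Second, if $t_i\in[\tau/6,5\tau/6]$, then both endpoints of $P$ lie outside $B_{5r_i}(z_i)$. The intervals $[t_i,t_{i+1}]$ with $t_i\in[\tau/6,5\tau/6]$ cover $[\tau/3,5\tau/6]$, and Lemma~\ref{lem-segment} applies to each of them.

We obtain non-overlapping intervals of total length at least $\tau/(2\Lambda_1)$, on each of which the $\wt D$-distance between the endpoints is at most $1+2\delta$ times the elapsed time. On the complementary intervals we use the constant $C_*$. By the triangle inequality,
\[
\frac{\wt D(P(0),P(\tau))}{\tau}\le C_*-\frac{C_*-1-2\delta}{2\Lambda_1}.
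\]
The right side is less than $C_*$ and does not depend on $P$, which is a contradiction. So a.s.\ $C_*\le1+2\delta$. We conclude by sending $\delta\to0$ along a sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-coord}]
Let $P$ be a path in $U$ of finite $D_h$-length. By \eqref{eqn-holder}, it lies at positive $D_h$-distance from $\C\setminus U$. So for times $t,t'$ which are close enough, a $D_h$-geodesic from $P(t)$ to $P(t')$ stays in $U$. Proposition~\ref{prop-one-side} then gives $\wt D(P(t),P(t'))\le D_h(P(t),P(t'))$. Summing over fine partitions shows that a.s.
\begin{equation}\label{eqn-length}
\len(\phi\circ P;D_{h^\phi})\le\len(P;D_h)\quad\text{for every path $P$ in $U$}.
\end{equation}
This statement is local and is unaffected by adding a constant to the field, so it also holds with any admissible field in place of $h$. Apply it to the field $h^\phi$ and the map $\phi^{-1}$. Since $(h^\phi)^{\phi^{-1}}=h$ on $U$, this gives the reverse of \eqref{eqn-length}. Hence the two lengths agree for all paths, and taking the infimum over paths from $u$ to $v$ proves the theorem.
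\end{proof}

\end{document}
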